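# Online allocation has logarithmic regret at almost every budget, and learning doubles the constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the online allocation of $m$ resources to $T$ i.i.d. requests with an unknown distribution, and the closely related problem of opportunistic wireless scheduling. Worst-case regret in allocation is of order $\sqrt T$, and logarithmic bounds have required finite support, density bounds or non-degeneracy. We give one policy whose regret, averaged over the budget, is at most $C\log T$ for every distribution, with $C$ independent of the distribution. For every distribution and almost every budget, its regret is at most $(2\kappa+o(1))\log T$, where $\kappa$ is an explicit trace. This is sharp for one resource, and for several resources when rewards have a density: the optimal coefficient is $\kappa$ if the distribution is known and $2\kappa$ if it is not. For scheduling, we determine the optimal coefficient of $(\log T)/T$ in terms of Fisher information, answering questions of Neely. We also show that this rate is generically achievable for nonsmooth utilities.

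## 1. Problems and results

States $S_1,S_2,\dots$ are i.i.d. with law $P$ on a standard Borel space. In period $t$ a controller sees $S_t$ and picks an action from a nonempty compact set $K(S_t)$. This set depends measurably on the state and need not be convex. A *rule* is a randomized map from states to actions. A *policy* may also use the history.

"Twice differentiable at a point" means having a second-order Taylor expansion there. By Alexandrov's theorem, a finite concave function has this property almost everywhere. We write $|x|_M^2=x^\top Mx$, and $\|\cdot\|_p$ for the $L^p$ norm.

**Allocation.** An action $(r,a)\in K(s)\subset[0,1]\times[0,1]^m$ earns $r$ and consumes $a$, and $0\in K(s)$. The horizon $T$ is known. The constraint $\sum_t a_t\le Tb$ must hold on every sample path, where $b\in B=[b_0,1]^m$ and $0<b_0<1$. The fluid value and the regret are
$$V(b)=\max_{\text{rules}}\{Er: Ea\le b\},\qquad R_T(\pi;P,b)=TV(b)-E\sum_{t\le T}r_t .$$
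This regret is at least the regret against the hindsight optimum. The model includes online packing linear programs, network revenue management, and the stochastic knapsack and multisecretary problems.

**Scheduling** [1]. An action is a rate vector $X_t\in K(S_t)\subset[0,1]^m$, and $\phi:\mathbb R^m\to\mathbb R$ is a concave utility. Put
$$\phi^*(P)=\max_{\text{rules}}\phi(EX),\qquad \mathrm{Gap}_T=\phi^*(P)-\phi\Big(\frac1T\sum_{t\le T}EX_t\Big).$$

### 1.1 Previous results

For scheduling with smooth $\phi$, Neely proved $\mathrm{Gap}_T=O(\log T/T)$ [2]. He matched this order for one two-user Bernoulli system, on a parameter set of measure at least $1/6$ [1]. He asked for bounds for general state distributions, for the coefficient of $(\log T)/T$, and for the role of Fisher information. For nonsmooth $\phi$, the general bound is $O(T^{-1/2})$ [3].

For allocation, the following is known.

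- With no assumption on $P$, worst-case regret is $\Theta(\sqrt T)$ [4, 5].
- With unknown $P$ of finite support, hindsight regret $O(1)$ is achievable in online linear programming [11].
- Under smoothness and non-degeneracy assumptions, the optimal order is $\log T$. This is due to Lueker [6] for one resource and to Bray [8], improving Li and Ye [7], for several resources with known or unknown $P$. See [9, 10] for extensions and faster algorithms.
- With known $P$ and bounds on reward densities, hindsight regret $O(\log^2T)$ is possible without non-degeneracy [12, 13]. Irregular instances can force $\log^2T$ or polynomial regret [14, 15].

Sharp logarithmic coefficients are known in special one-dimensional problems, such as [16]. We know of no earlier logarithmic guarantee for arbitrary unknown $P$, and of no determination of the optimal coefficient for general allocation or scheduling.

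### 1.2 Results for allocation

Let
$$h_s(\lambda)=\max_{(r,a)\in K(s)}(r-\lambda\cdot a),\qquad g(\lambda)=Eh_S(\lambda).$$
By duality, $V(b)=\min_{\lambda\ge0}(g(\lambda)+\lambda\cdot b)$. Let $\lambda^*$ be the minimizer of least norm. With $V=-\infty$ off the nonnegative orthant, define
$$D(u)=V(b)+\lambda^*\cdot u-V(b+u),\qquad \omega_b(\delta)=\min\Big\{1,\sup_{|u|\le\delta}D(u)\Big\}.$$

**Theorem 1 (every distribution).** There are a policy $\pi^\circ$ that does not use $P$ and a constant $C=C(m,b_0)$ such that, for all $K$, $P$, $b\in B$ and $T\ge2$,
$$R_T(\pi^\circ;P,b)\le C\Big(1+\sum_{t\le T}\omega_b(t^{-1/2})\Big).\tag{1}$$
Consequently the regret is always $O(\sqrt T)$, and
$$\int_BR_T(\pi^\circ;P,b)\,db\le C\log T .$$
For $0<\alpha\le1/2$, the set of budgets with $R_T\ge T^\alpha$ for infinitely many $T$ has Hausdorff dimension at most $m-2\alpha$.

Let $(r^*(s),a^*(s))$ be a measurable maximizer in $h_s(\lambda^*)$. Where $V$ is twice differentiable, put
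$$M=-\nabla^2V(b),\qquad \Sigma=\operatorname{Cov}(a^*(S)),\qquad \kappa(P,b)=\tfrac12\operatorname{tr}(M\Sigma).$$
Lemma 2 shows that $\kappa$ does not depend on how ties are broken.

**Theorem 2 (upper coefficients).** Let $P$ be arbitrary and let $V$ be twice differentiable at $b$, as it is for almost every $b$. Then
$$R_T(\pi^\circ;P,b)\le(2\kappa+o(1))\log T .$$
A policy that knows $P$ achieves $R_T\le(\kappa+o(1))\log T$. The expected hindsight optimum is $TV(b)-O(1)$, so both benchmarks give the same coefficients.

Call $P$ *diffuse* if there are measurable weights $0\le w_k\le1$ with $Ew_k(S)\to1$ such that each function $E[w_k(S)h_S(\cdot)]$ has a Lipschitz gradient.

This holds for finite menus whose rewards have any joint conditional density given the consumptions. To see this, take $w_k=1\{\text{density}\le k\}$. Uniform rewards give a Lipschitz gradient, and the property passes from a measure to any measure dominated by a multiple of it, because each $h_s$ is convex. For the same reason, diffuseness survives any change of measure with bounded density.

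A policy can guess any single $P$ correctly, so a lower bound for learning must concern a family of distributions. Fix $\varepsilon_0>0$ and functions $|f_j|\le1$ whose span is dense in $L^2(P)$. A *random perturbation* of $P$ is
$$dP_\theta\propto\exp\Big(\sum_{j\ge1}\theta_jf_j\Big)dP,$$
where the $\theta_j$ are independent and uniform on $[-\varepsilon_02^{-j},\varepsilon_02^{-j}]$.

**Theorem 3 (both coefficients are optimal).** Suppose $m=1$ or $P$ is diffuse. For almost every $b$:

(a) Over policies that know $P$, $\ \inf_\pi R_T(\pi;P,b)=(\kappa+o(1))\log T$.

(b) For every sequence of policies $\pi_T$, which may know $P$ but not $\theta$, almost every random perturbation satisfies
$$\limsup_{T\to\infty}\frac{R_T(\pi_T;P_\theta,b)}{\log T}\ge2\kappa(P_\theta,b).$$

Part (a) also holds at every regular instance, as defined in Section 4. For example, in the multisecretary problem with a value density $p$ that is continuous and positive at the threshold, $\kappa=b(1-b)/(2p(\lambda^*))$.

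We do not claim that the coefficients are optimal for non-diffuse $P$ when $m\ge2$. At exceptional budgets, the specialized hindsight bounds of [11–14] can be smaller than (1).

### 1.3 Results for scheduling

Write a scheduling action $x$ as $(r,a)=(0,-x)$, so that $g$ is the support function of the capacity region. Let $x^*$ be an optimal mean rate vector. Call the instance *regular* if:

- $\phi$ is $C^2$ near $x^*$, with $A=-\nabla^2\phi(x^*)\succ0$;
- $g$ is twice differentiable at $\lambda^*=\nabla\phi(x^*)$, with Hessian $H$.

Define $\Sigma$ as above and put
$$M=(H+A^{-1})^{-1},\qquad \gamma=\tfrac12\operatorname{tr}(HM\Sigma M).$$
For a family $dP_\theta\propto e^{\theta\cdot f}dP$ with $f$ bounded and $\mathbb R^k$-valued, let $\mathcal I=\operatorname{Cov}_\theta(f)$ be the Fisher information. With all quantities evaluated at $P_\theta$, set $\Sigma_{af}=\operatorname{Cov}_\theta(a^*,f)$ and
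$$\gamma_f(\theta)=\tfrac12\operatorname{tr}\big(HM\,\Sigma_{af}\mathcal I^{+}\Sigma_{af}^\top\,M\big),\tag{2}$$
where $^+$ denotes the pseudoinverse.

**Theorem 4.** There is a scheduler that uses neither $P$ nor $T$ and satisfies (a) and (b).

(a) Let $\phi$ be any concave utility. For a finite state space, $\mathrm{Gap}_T=O(\log T/T)$ for almost every $P$. For any state space and every $P$, the same holds with utility $\phi(\cdot+b)$ for almost every $b\in\mathbb R^m$.

(b) At every regular instance, $T\,\mathrm{Gap}_T/\log T\to\gamma$.

(c) Conversely, every scheduler has $\limsup_T T\,\mathrm{Gap}_T/\log T\ge\gamma_f(\theta)$ at almost every regular $\theta$. The bound holds with $\gamma$ at almost every regular $P$ on a finite state space, and at almost every regular random perturbation on any state space.

The example in [1] is regular for every $q\in(0,1)$. If $r(q)$ is its optimal action, then
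$$\gamma=\frac{q^2(1-q)\,r'(q)^2}{1+q(1-r(q)^2)}.$$
This is the optimal coefficient for almost every $q$, and it is about $0.0085$ near $q=1/2$. The bound in [1] is about $0.000019$, on a set of measure at least $1/6$.

**Sources of ideas.** Including the current request in an empirical program comes from Kesselheim et al. [17]. Combining forward and reverse martingales over a suffix comes from Aden-Ali et al. [18]. The budget martingale is standard in analyses of re-solving [19, 20]. The lower bounds use information relaxation [21] and Le Cam's argument that superefficiency is confined to null sets [22, Ch. 8].

## 2. Duality and sampling

For allocation, let $\psi(\lambda)=\lambda\cdot b$ on $\lambda\ge0$ and $\psi=+\infty$ elsewhere. For scheduling, let $\psi(\lambda)=\sup_x(\phi(x)-\lambda\cdot x)$. In both models the benchmark is $\min(g+\psi)$, with least-norm minimizer $\lambda^*$. Put
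$$G(\mu)=(g+\psi)(\lambda^*+\mu)-(g+\psi)(\lambda^*),\qquad D(u)=\sup_\mu[-\mu\cdot u-G(\mu)].$$
For allocation this is the earlier $D$. For scheduling it is the corresponding remainder, at $0$, of the concave function $u\mapsto\max_{\text{rules}}\phi(EX+u)$.

The *loss* of an action is
$$\ell=h_s(\lambda^*)-r+\lambda^*\cdot a\ge0 .$$

Hats refer to the empirical law $\hat P_t$ of $S_1,\dots,S_t$. Define
$$\Delta_t(\mu)=(\hat g_t-g)(\lambda^*+\mu)-(\hat g_t-g)(\lambda^*),\qquad Z_t=\sup_{\mu\ne0}\frac{|\Delta_t(\mu)|}{|\mu|},$$
$$\hat D_t(u)=\sup_\mu[-\mu\cdot u-G(\mu)-\Delta_t(\mu)].$$
Then $\hat D_t(0)=(\hat g_t+\psi)(\lambda^*)-\min(\hat g_t+\psi)$. Hence $E\hat D_t(0)$ is the benchmark minus the mean of its empirical version. For allocation,
$$\hat D_t(u)=\hat g_t(\lambda^*)+\lambda^*\cdot(b+u)-\hat V_t(b+u).$$

**Lemma 1.** The functions $q_\mu(s)=(h_s(\lambda^*+\mu)-h_s(\lambda^*))/|\mu|$ form a $P$-Donsker class, and $\|Z_t\|_4\le C(m)/\sqrt t$. For all $u$,
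$$\hat D_t(u)\le\sup_{|z|\le Z_t}D(u+z).\tag{3}$$

*Proof.* Write $\mu=\rho v$ with $|v|=1$. The function $q_{\rho v}$ is bounded by $\sqrt m$ and is $\sqrt m$-Lipschitz in $v$. By convexity, it is continuous and nondecreasing in $\rho$.

For each $v$ in an $\epsilon$-net of the sphere, split $[0,\infty]$ into $C/\epsilon$ intervals on which $Eq_{\rho v}$ increases by at most $\epsilon$. This gives $C\epsilon^{-m}$ brackets of $L^1$ size $C\epsilon$, hence of $L^2$ size $C\sqrt\epsilon$. The bracketing integral is therefore at most $C(m)$.

A bounded class with finite bracketing integral is Donsker, and the expected supremum of its empirical process is at most a constant times that integral [22, Theorem 19.5, Corollary 19.35]. So $EZ_t\le C/\sqrt t$. The bounded-differences inequality gives the fourth moment.

For (3), write $\Delta_t(\mu)=\mu\cdot z$ with $z=\Delta_t(\mu)\mu/|\mu|^2$. ∎

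The rest of this section and Section 3 concern allocation. We allow resources to be discarded, by using the action sets
$$K^+(s)=\{(r,a'):(r,a)\in K(s),\ a\le a'\le2\cdot\mathbf 1\}.$$
This changes neither $V$ nor $h_s(\lambda)$ for $\lambda\ge0$. It lets us meet any mean-consumption target in $[0,2]^m$ with equality. Since $\lambda^*\cdot b\le V(b)\le1$, all losses lie in $[0,\Lambda]$, where $\Lambda=1+2/b_0$. Also $\hat D_t(u)\le\Lambda$ for $|u|\le b_0/2$.

**Lemma 2 (ties).** Let $V$ be twice differentiable at $b$. For almost every $s$, every zero-loss action in $K^+(s)$ has $Ma=Ma^*(s)$. For random actions in $K^+(S)$ with $S\sim P$, $E\ell\to0$ implies $E|a-a^*(S)|_M^2\to0$.

*Proof.* A zero-loss rule with mean consumption $b+u$ earns $V(b)+\lambda^*\cdot u$, so $D(u)=0$. By convexity $D$ vanishes on the segment $[0,u]$, which forces $Mu=0$.

Thus $E[Ma]$ is the same for all zero-loss rules. Switching between two such rules on an arbitrary set of states shows that any two measurable zero-loss selections have the same $Ma$ almost surely. Apply this to selections that maximize and minimize each coordinate of $Ma$. This proves the first claim.

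By compactness, $d_x(s)=\max\{|a-a^*(s)|_M^2:\ell\le x\}$ decreases to $0$ almost surely as $x\downarrow0$. Since $|a-a^*(S)|_M^2\le d_x(S)+C\ell/x$, the second claim follows. ∎

**Lemma 3.** If $V$ is twice differentiable at $b$, then $\limsup_t tE\hat D_t(0)\le\kappa$.

*Proof.* Let $\xi_i=a^*(S_i)-Ea^*$ and $\bar\xi_t=t^{-1}\sum_{i\le t}\xi_i$. Let $\Pi$ be the orthogonal projection onto $\ker M$.

For a unit vector $v$ in the range of $M$, Lemma 2 gives $q_{\rho v}\to-v\cdot a^*$ almost surely as $\rho\downarrow0$. By Lipschitz continuity in $v$ and compactness,
$$\sup\{\|q_{\rho v}+v\cdot a^*\|_2:\ |v|=1,\ \rho\le\delta,\ |\Pi v|\le\delta\}\to0\qquad(\delta\to0).$$

Fix $\epsilon>0$. The class in Lemma 1 remains Donsker when the functions $-v\cdot a^*$ are added. By asymptotic equicontinuity, there is $\delta>0$ such that, for large $t$ and with probability at least $1-\epsilon$,
$$|\Delta_t(\mu)+\mu\cdot\bar\xi_t|\le\frac{\epsilon|\mu|}{\sqrt t}+\frac{Z_t+|\bar\xi_t|}{\delta}|\Pi\mu|\qquad\text{for all }|\mu|\le\delta .$$
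The first term covers $|\Pi\mu|\le\delta|\mu|$, and the second covers the other directions. So $\Delta_t(\mu)=\mu\cdot(-\bar\xi_t+z'+z'')$ for some $|z'|\le\epsilon/\sqrt t$ and some $z''\in\ker M$ with $|z''|\le(Z_t+|\bar\xi_t|)/\delta$.

Because $V$ is differentiable at $b$, the minimizer $\lambda^*$ is unique. Hence $G(\mu)\ge c_\delta|\mu|$ for $|\mu|\ge\delta$, with $c_\delta>0$. With probability tending to one, $Z_t<c_\delta$, and these $\mu$ do not contribute to $\hat D_t(0)$. On both events, the expansion of $D$ gives
$$t\hat D_t(0)\le\tfrac12\big(\sqrt t\,|\bar\xi_t|_M+\epsilon\|M\|^{1/2}\big)^2+o_P(1).$$
Thus $\big(t\hat D_t(0)-\frac t2|\bar\xi_t|_M^2\big)_+\to0$ in probability.

By (3) and $\hat D_t(0)\le\Lambda$, we have $t\hat D_t(0)\le CtZ_t^2$, which is bounded in $L^2$. So the convergence also holds in mean. Finally, $E\frac t2|\bar\xi_t|_M^2=\kappa$. ∎

## 3. The policy and the upper bounds

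Through the proof of Theorem 1, constants depend only on $m$, $b_0$ and any displayed subscript.

### 3.1 The policy

**Sample rule with target $b+u$.** Given $s_1,\dots,s_t$, choose $y_i=(\bar r_i,\bar a_i)\in\operatorname{conv}K^+(s_i)$ to maximize $\sum_i\bar r_i$ subject to $\sum_i\bar a_i=t(b+u)$. Take the maximizer of least Euclidean norm. Then draw an action from $K^+(s_t)$ with mean $y_t$.

Let $\bar a_t^u$ and $\bar\ell_t^u$ be the consumption and loss of $y_t$ on input $S_1,\dots,S_t$. The $\sigma$-fields $\mathcal G_t=\sigma(\hat P_t,S_{t+1},S_{t+2},\dots)$ decrease in $t$. The least-norm maximizer is unique, so it is equivariant under permutations of the input. Hence $\bar a_t^u$ and $\bar\ell_t^u$ are $\mathcal G_{t-1}$-measurable, and exchangeability gives
$$E[\bar a_t^u\mid\mathcal G_t]=b+u,\qquad E[\bar\ell_t^u\mid\mathcal G_t]=\hat D_t(u).\tag{4}$$
In particular, the $\bar a_t^u-b-u$ are martingale differences in reverse time. No stability of the optimizer is needed.

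Set
$$N=\lfloor T/2\rfloor,\quad n_0=T-N,\quad I=\{t:N/2<t\le N\},\quad \Gamma=\{u\in T^{-1/2}\mathbb Z^m:|u|\le b_0/2\}.$$
Let $[u]$ be $u$ rounded coordinatewise toward zero onto $T^{-1/2}\mathbb Z^m$.

**Learned rule $\pi_u$, for $u\in\Gamma$.** Given a state $s$, draw $t$ uniformly from $I$. Apply the sample rule with target $b+u$ to $(S_1,\dots,S_{t-1},s)$.

**Policy $\pi^\circ$.**

1. In periods $t\le N$, apply the sample rule with target $b$ to $(S_1,\dots,S_t)$. Stop if the action would overdraw the budget.
2. Afterwards, with $n$ periods left, write the remaining budget as $n(b+u_n)$. If $|u_n|\le b_0/2$ and $n>4/b_0$, apply $\pi_{[u_n]}$. Otherwise stop.

After stopping, the policy always takes action $0$. Step 2 acts only when at least two units of every resource remain, so the policy is feasible. It solves one convex program per period.

### 3.2 Accuracy and stability

Given $S_1,\dots,S_N$, let $b+u+e_u$ be the mean consumption of $\pi_u$ on a fresh state, and let $L_u$ be its mean loss.

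**Lemma 4.** For each $\epsilon\in(0,1]$ there is a random variable $W\ge0$ with $\|W\|_4\le C_\epsilon$ such that, for all $u\in\Gamma$,
$$|e_u|\le\epsilon|u|+\frac W{\sqrt T},\qquad L_u\le\frac{1+\epsilon}{|I|}\sum_{t\in I}\hat D_t(u)+\frac{|u|}{\sqrt T}+\frac WT .$$

*Proof.* Let $\mathcal F_t=\sigma(S_1,\dots,S_t)$. For fixed $u$,
$$|I|\,e_u=\sum_{t\in I}\big(E[\bar a_t^u\mid\mathcal F_{t-1}]-\bar a_t^u\big)+\sum_{t\in I}(\bar a_t^u-b-u).$$
The first sum is a martingale and the second is a martingale in reverse time. Azuma's inequality gives $\Pr(\sqrt T|e_u|>x)\le Ce^{-x^2/C}$.

Next let $Y_t\in[0,1]$ be any adapted sequence with conditional means $p_t$, and let $0<\eta<1$. The conditional mean of $e^{\pm\eta Y_t}$ is at most $e^{(\pm\eta+\eta^2)p_t}$. Therefore each of
$$(1-\eta)\sum p_t\le\sum Y_t+x,\qquad \sum Y_t\le(1+\eta)\sum p_t+x$$
fails with probability at most $e^{-\eta x}$.

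Take $Y_t=\bar\ell_t^u/\Lambda$ and $\eta=\epsilon/3$. Apply the first inequality forward in time, and the second backward in time using (4). This gives
$$\Pr\Big(L_u-\frac{1+\epsilon}{|I|}\sum_{t\in I}\hat D_t(u)>\frac xT\Big)\le2e^{-x/C_\epsilon}.$$
Let $W$ be the least nonnegative number for which the asserted inequalities hold. A union bound over $u=k/\sqrt T$ gives
$$\Pr(W>x)\le\sum_{k\in\mathbb Z^m}\Big(Ce^{-(x+\epsilon|k|)^2/C}+2e^{-(x+|k|)/C_\epsilon}\Big)\le C_\epsilon e^{-x/C_\epsilon}.\qquad∎$$

For the analysis, let step 1 run to the end even if it overdraws, and compute $u_{n_0}$ from these planned actions. Let $\nu$ be the number of periods left when step 2 stops. Put $u_n=u_\nu$ for $n\le\nu$, and $\chi_n=1\{n>\nu\}$. An overdraft in step 1 forces $\nu=n_0\ge N$. So the planned reward exceeds the actual reward by at most $\nu$.

If the action with $n$ periods left consumes $a$, then
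$$u_{n-1}=u_n-\frac{\chi_n(a-b-u_n)}{n-1}.$$
Write $\chi_n(a-b-u_n)=\zeta_n+d_n$, where $d_n=\chi_n([u_n]-u_n+e_{[u_n]})$ is the conditional mean and $\zeta_n$ is a bounded martingale difference. Put $U_n=\sum_{k=n+1}^{n_0}\zeta_k/(k-1)$.

**Lemma 5.** We have $E\nu\le C$. For $1\le n\le n_0$ and $\epsilon\in(0,1]$,
$$\|u_n\|_4+\|U_n\|_4\le\frac C{\sqrt n},\qquad \|u_n+U_n\|_4\le\frac{C\epsilon}{\sqrt n}+C_\epsilon\frac{1+\log(T/n)}{\sqrt T}.$$

*Proof.* The sum $n_0u_{n_0}=-\sum_{t\le N}(a_t-b)$ splits into the reverse martingale from (4) and a martingale of randomization errors. Azuma's inequality gives $\|u_{n_0}\|_4\le C/\sqrt T$. It also gives $\|U_n\|_4\le C/\sqrt n$.

Let $X=\max_n\sqrt n\,\|u_n\|_4$, which is finite. By Lemma 4, $\|d_k\|_4\le\epsilon X/\sqrt k+C_\epsilon/\sqrt T$. Summing the recursion,
$$\|u_n+U_n\|_4\le\frac{4\epsilon X}{\sqrt n}+C_\epsilon\frac{1+\log(T/n)}{\sqrt T}.$$
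Taking $\epsilon=1/8$ gives $X\le C+X/2$, so $X\le C$. This proves both norm bounds.

For $n>4/b_0$, the event $\nu\ge n$ implies $|u_n|>b_0/2$. It therefore has probability at most $C/n^2$, and $E\nu\le C$. ∎

Before the stop, $r_t=h_{S_t}(\lambda^*)+\lambda^*\cdot a_t-\ell_t$, and total consumption is $Tb-\nu(b+u_\nu)$. By Wald's identity, the planned regret equals
$$E\sum_{t\le T-\nu}\ell_t+E\big[\nu\,(V(b)+\lambda^*\cdot u_\nu)\big].$$
Since $|u_\nu|\le C$, equation (4) and Lemmas 4 and 5 yield
$$R_T\le C_\epsilon+\sum_{t\le N}E\hat D_t(0)+\frac{1+\epsilon}{|I|}\sum_{t\in I}\sum_{n\le n_0}E\big[\chi_n\hat D_t([u_n])\big].\tag{5}$$

### 3.3 Proof of Theorem 1

By (3), $\hat D_t(u)\le\Lambda\,\omega_b(|u|+Z_t)$ for $u\in\Gamma$. In view of (5) with $\epsilon=1$, it suffices to bound $\sum_{n\le T}E\omega_b(Y_n)$ when $\|Y_n\|_4\le C/\sqrt n$.

For $0<x<1$, the set $\{\omega_b>x\}$ is a half-line, say with left endpoint $y$. Markov's inequality gives
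$$\sum_{n\le T}\Pr(\omega_b(Y_n)>x)\le C\min(T,y^{-2})\le C\big(1+\#\{t\le T:\omega_b(t^{-1/2})>x\}\big).$$
Integrating over $x$ proves (1).

Where all coordinates are at least $b_0/2$, the partial slopes of $V$ lie in $[0,2/b_0]$. So $\omega_b(\delta)\le C\delta$, which gives the $\sqrt T$ bound.

Suppose $\tau=\sqrt m\,\delta\le b_0/2$. The ball of radius $\delta$ lies in the convex hull of the points $\pm\tau\mathbf e_i$. Since $D$ is convex and nonnegative,
$$\omega_b(\delta)\le\sum_i\big[2V(b)-V(b+\tau\mathbf e_i)-V(b-\tau\mathbf e_i)\big].$$
As a function of $b_i$, the $i$th term has the form $w(b_i)-w(b_i+\tau)$ with $0\le w\le2\tau/b_0$. Its integral over $[b_0,1]$ is at most $2\tau^2/b_0$. Hence
$$\int_B\omega_b(\delta)\,db\le C\delta^2.\tag{6}$$
For larger $\delta$ this is trivial. Combining (1) and (6) proves the integrated bound.

Finally, fix $0<\alpha'<\alpha$. If $R_T\ge T^\alpha$ infinitely often, then by (1), $b$ lies in
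$$B_\delta=\{b:\omega_b(\delta)\ge\delta^{2-2\alpha'}\}$$
for infinitely many dyadic $\delta$. Second differences do not change when an affine function is subtracted, so $\omega_b(\delta)\le2\omega_{b'}(2\delta)$ whenever $|b-b'|\le\delta$. By (6), the $\delta$-neighborhood of $B_\delta$ in $B$ has volume at most $C\delta^{2\alpha'}$. Thus $B_\delta$ is covered by $C\delta^{2\alpha'-m}$ balls of radius $2\delta$, and the limsup set has dimension at most $m-2\alpha'$. Let $\alpha'\uparrow\alpha$. ∎

### 3.4 Proof of Theorem 2

Constants may now depend on the instance. By Lemma 3, the first sum in (5) is at most $(\kappa+o(1))\log T$.

For all $u$,
$$\min(\Lambda,D(u))\le\tfrac12|u|_M^2+\epsilon|u|^2+C_\epsilon|u|^4 .$$
For $t\in I$ we have $\|Z_t\|_4\le C/\sqrt T$, and always $|[u_n]-u_n|\le\sqrt{m/T}$. So (3) and Lemma 5 give
$$E\big[\chi_n\hat D_t([u_n])\big]\le\tfrac12E|U_n|_M^2+\frac{C\epsilon}n+C_\epsilon\Big(\frac1{n^2}+\frac{1+\log(T/n)}{\sqrt{nT}}\Big).$$
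The last term has bounded sum over $n$. By orthogonality of martingale differences,
$$\sum_nE|U_n|_M^2=\sum_{k=2}^{n_0}\frac{E|\zeta_k|_M^2}{k-1}.$$

The same estimates and Lemma 4 show that $E[\chi_kL_{[u_k]}]\le C/k$. Apply Lemma 2 to the action taken with $k$ periods left, replaced by $(r^*,a^*)$ when $\chi_k=0$. Conditional centering is an $L^2$ contraction, so
$$E|\zeta_k|_M^2\le\operatorname{tr}(M\Sigma)+o(1)=2\kappa+o(1)$$
as $k\to\infty$, uniformly in $T$. Substituting in (5),
$$\limsup_T R_T/\log T\le\kappa+(1+\epsilon)(\kappa+C\epsilon).$$
Now let $\epsilon\downarrow0$.

If $P$ is known, take $N=0$ and let $\pi_u$ be a fluid-optimal rule with mean consumption $b+u$. Then $e_u=0$ and $L_u=D(u)$. The same argument, without the first sum in (5), gives the coefficient $\kappa$.

By the Shapley–Folkman lemma, $T\hat V_T(b)$ is attained with all but $m+1$ of the actions in their sets $K(S_t)$. Replacing the exceptions by $0$ shows that the hindsight optimum lies in $[T\hat V_T(b)-m-1,\ T\hat V_T(b)]$. Also $T(V(b)-E\hat V_T(b))=TE\hat D_T(0)=O(1)$ by Lemma 3. ∎

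## 4. Lower bounds

Let $J=\{i:\lambda_i^*>0\}$. Call an allocation instance $(P,b)$ *regular* if:

- $g$ is differentiable at $\lambda^*$;
- $b_i+\partial_ig(\lambda^*)>0$ for all $i\notin J$;
- the restriction of $g$ to $\mathbb R^J$ is twice differentiable at $\lambda^*$, with positive definite Hessian $H$.

We extend $H$ by zeros to an $m\times m$ matrix. At a regular instance, $\lambda^*$ is the unique minimizer. Under small changes of $b$, or uniformly small changes of the density of $P$, minimizers stay close to $\lambda^*$ and subgradients stay close to $\nabla g(\lambda^*)$. The strict inequalities then keep the minimizers in $\mathbb R^J$. Minimizing the quadratic expansion on $\mathbb R^J$ shows that $V$ is twice differentiable at $b$, with $M=H^+$. In particular $MHM=M$.

### 4.1 Almost every budget is regular

**Lemma 6.** If $P$ is diffuse, almost every $b$ is regular. If $m=1$, almost every $b$ is regular or has $M=0$.

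*Proof.* We may assume that $V$ is twice differentiable at $b$.

Let $m=1$ and $M>0$. Then $\lambda^*>0$, since otherwise $V$ would be constant to the right of $b$. Conjugation gives
$$G(\mu)=\sup_u[-\mu u-D(u)]=\frac{\mu^2}{2M}+o(\mu^2),$$
which is regularity.

Now let $P$ be diffuse and put $g_k=E[w_kh_S]$. The difference $g-g_k$ is convex, with Lipschitz constant tending to $0$. So $g$ is $C^1$ and $\nabla g_k\to\nabla g$ uniformly.

Fix a nonempty $J$ and restrict these functions to $\mathbb R^J$. Consider the Monge–Ampère measure $\mathrm{MA}_g(F)=\operatorname{vol}(\nabla g(F))$. For convex functions, $\mathrm{MA}_{v+v'}\ge\mathrm{MA}_v+\mathrm{MA}_{v'}$ [23, Ch. 2]. Hence $\mathrm{MA}_g\ge\mathrm{MA}_{g_k}$.

The total masses are the volumes of the closures of the gradient ranges. These are compact convex sets that converge in Hausdorff distance, so the total masses converge. Thus $\mathrm{MA}_{g_k}\to\mathrm{MA}_g$ in total variation. Each $\mathrm{MA}_{g_k}$ is absolutely continuous, because Lipschitz maps preserve null sets. So $\mathrm{MA}_g$ is absolutely continuous.

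It follows that $\nabla g$ maps the exceptional set in Alexandrov's theorem to a null set. Since $b_J=-\nabla_Jg(\lambda^*)$, the Hessian $H$ exists for almost every $b$ whose price has support $J$. Taking $u=-c\mu$ with small $c>0$ in $G(\mu)\ge-\mu\cdot u-D(u)$ shows that $H$ is positive definite.

The price $\lambda^*$ is then determined by $J$ and $b_J$. This is also true when $J$ is empty. For $i\notin J$, optimality gives $b_i+\partial_ig(\lambda^*)\ge0$, and equality determines $b_i$ from $b_J$. By Fubini's theorem, equality holds only on a null set. ∎

### 4.2 The cost of a hard budget

**Proposition 7.** At a regular allocation instance, uniformly over feasible policies,
$$R_T\ge\sum_{t\le T/2}E\ell_t+(\kappa-o(1))\log T .$$

*Proof.* We construct a martingale of prices. Let $N=\lfloor T/2\rfloor$ and $\xi_t=a^*(S_t)-Ea^*$. Choose $\delta>0$ with $2\delta<\lambda_i^*$ for all $i\in J$. Put $n_t=T-t+n_*$, where the constant $n_*\ge1$ is large enough that $|M\xi_t|\le\delta n_*$.

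Set $\mu_t=0$ for $t\le N$. For $t>N$ set
$$\mu_t=\mu_{t-1}+1\{|\mu_{t-1}|\le\delta\}\,\frac{M\xi_t}{n_t}.$$
Then $\lambda_t=\lambda^*+\mu_t$ is a nonnegative martingale in $\mathbb R^J$. Since $MHM=M$,
$$\|\mu_t\|_4\le C/\sqrt{n_t},\qquad E|\mu_{t-1}|_H^2\le2\kappa/n_t .$$

Feasibility gives $\lambda_T\cdot(Tb-\sum_ta_t)\ge0$. The policy does not see the future, so $E[\lambda_T\cdot a_t]=E[\lambda_t\cdot a_t]$. Therefore
$$E\sum_tr_t\le T\lambda^*\cdot b+\sum_tE[r_t-\lambda_t\cdot a_t].\tag{7}$$

For $t\le N$, the summand equals $g(\lambda^*)-E\ell_t$. For $t>N$, it is at most $Eh_{S_t}(\lambda_t)$. If $(r_t',a_t')$ attains $h_{S_t}(\lambda_t)$, then
$$h_{S_t}(\lambda_t)\le h_{S_t}(\lambda_{t-1})-a_t'\cdot(\mu_t-\mu_{t-1}).$$

In what follows, $o(1)$ refers to $n_t\to\infty$ and is uniform in $T$. By independence, the expansion of $g$ and the moment bounds,
$$Eh_{S_t}(\lambda_{t-1})=Eg(\lambda_{t-1})\le g(\lambda^*)+\frac{\kappa+o(1)}{n_t}.$$
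The action $(r_t',a_t')$ has loss at most $2\sqrt m\,|\mu_t|$. Lemma 2 and $\Pr(|\mu_{t-1}|>\delta)=o(1)$ give
$$E[a_t'\cdot(\mu_t-\mu_{t-1})]=\frac{E[a^*(S_t)\cdot M\xi_t]+o(1)}{n_t}=\frac{2\kappa+o(1)}{n_t}.$$
So the summand is at most $g(\lambda^*)-(\kappa-o(1))/n_t$. Summing in (7) proves the claim. ∎

### 4.3 The cost of learning

The next result applies to both models. For scheduling, take $J=\{1,\dots,m\}$. In both models the restriction of $g+\psi$ to $\mathbb R^J$ has Hessian $M^+$ at a regular instance.

**Proposition 8.** Let $dP_\theta\propto e^{\theta\cdot f}dP$ with $f$ bounded and $\mathbb R^k$-valued. For every sequence of policies $\pi_T$ that do not depend on $\theta$, almost every regular $\theta$ satisfies
$$\limsup_{T\to\infty}\frac1{\log T}\sum_{t\le T/2}E_\theta\ell_t\ge\gamma_f(\theta).$$
Here losses are computed with the optimal price $\lambda_\theta$ for $P_\theta$, and $\gamma_f$ is given by (2).

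*Proof.* In Steps 1–3, fix a regular $\theta$ and put $Q=M\Sigma_{af}$.

*Step 1: the price is differentiable.* Since $g_\theta$ is differentiable at $\lambda_\theta$, so is $h_S$ almost surely, with gradient $-a^*(S)$. Also
$$dP_{\theta+\tau w}/dP_\theta=1+\tau w\cdot(f-E_\theta f)+O(\tau^2).$$
For $v\in\mathbb R^J$, dominated convergence gives, as $\tau\downarrow0$,
$$\frac{(g_{\theta+\tau w}+\psi)(\lambda_\theta+\tau v)-(g_{\theta+\tau w}+\psi)(\lambda_\theta)}{\tau^2}\to\tfrac12|v|_{M^+}^2-v^\top\Sigma_{af}w .$$
These functions of $v$ are convex, and the limit has the unique minimizer $Qw$. So their minimizers converge to $Qw$. The argument also applies along any convergent sequence of vectors $w$. Hence $\lambda_{\theta+\tau w}=\lambda_\theta+\tau Qw+o(\tau)$, locally uniformly in $w$.

*Step 2: no rule suits two nearby parameters.* Let $\mathcal L_\theta(\pi)$ be the mean loss of a rule $\pi$ under $P_\theta$. Write $\lambda=\lambda_{\theta+\tau w}$ and $\lambda'=\lambda_{\theta+\tau w'}$. Losses are nonnegative, so changing the measure to $P_\theta$ costs only a factor $1-O(\tau)$. Every rule has $E_\theta[r-\bar\lambda\cdot a]\le g_\theta(\bar\lambda)$, where $\bar\lambda=(\lambda+\lambda')/2$. Hence
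$$\begin{aligned}\mathcal L_{\theta+\tau w}(\pi)+\mathcal L_{\theta+\tau w'}(\pi)&\ge(1-O(\tau))\big[g_\theta(\lambda)+g_\theta(\lambda')-2g_\theta(\bar\lambda)\big]\\&=\tau^2\big(\tfrac14|Q(w-w')|_H^2+o(1)\big).\end{aligned}\tag{8}$$
This is uniform in $\pi$ and in bounded $w,w'$.

*Step 3: a local Bayes bound.* Let $\rho_t$ be any rule chosen from $S_1,\dots,S_{t-1}$ and independent randomness. For $c>0$ put
$$F_t(\theta')=E_{\theta'}\min\{c,\ t\mathcal L_{\theta'}(\rho_t)\}.$$
Let $w\sim\mathcal N(0,\sigma^2\mathrm{Id})$, and set
$$\Xi=(\mathcal I+\sigma^{-2}\mathrm{Id})^{-1},\qquad y_t=t^{-1/2}\sum_{i<t}(f(S_i)-E_\theta f).$$
The likelihood ratio of $\theta+w/\sqrt t$ to $\theta$ is $\exp(w\cdot y_t-\frac12|w|_{\mathcal I}^2+o(1))$. The error is deterministic and locally uniform in $w$.

Multiplying by the density of $w$ gives $p(y_t)\,\varphi_\Xi(w-\Xi y_t)\,e^{o(1)}$. Here $\varphi_\Xi$ is the $\mathcal N(0,\Xi)$ density, and $p(y)=E_w\exp(w\cdot y-\frac12|w|_{\mathcal I}^2)$. The function $p$ has mean $1$ under $\mathcal N(0,\mathcal I)$, which is the limit law of $y_t$ under $P_\theta$.

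Pair the points $w=\Xi y_t\pm z$, which have equal weight up to $e^{o(1)}$. Apply (8) together with $\min(c,x)+\min(c,x')\ge\min(c,x+x')$. Restrict $y_t$ and $z$ to a ball, let $t\to\infty$, and then enlarge the ball. The result is
$$\liminf_tE_wF_t(\theta+w/\sqrt t)\ge\tfrac12E\min\{c,|Qz|_H^2\},\qquad z\sim\mathcal N(0,\Xi).\tag{9}$$
The range of $\Sigma_{af}^\top$ lies in the range of $\mathcal I$. So as $c\to\infty$ and then $\sigma\to\infty$, the right side increases to $\gamma_f(\theta)$.

*Step 4: almost every parameter.* Let $\Theta$ be a bounded measurable set of regular parameters on which $\gamma_f$ is bounded. Since $0\le F_t\le c$ and translation is continuous in $L^1$,
$$\int_\Theta F_t(\theta)\,d\theta-\int_\Theta E_wF_t(\theta+w/\sqrt t)\,d\theta\to0 .$$
Fatou's lemma, (9) and monotone convergence give
$$\liminf_t\ t\int_\Theta E_\theta\mathcal L_\theta(\rho_t)\,d\theta\ge\int_\Theta\gamma_f .$$
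The sequence $\rho_t$ was arbitrary, so the bound also holds with an infimum over $\rho_t$ inside the limit. It therefore applies to horizon-dependent policies, and
$$\liminf_T\int_\Theta\frac1{\log T}\sum_{t\le T/2}E_\theta\ell_t\,d\theta\ge\int_\Theta\gamma_f .\tag{10}$$

Suppose the proposition failed on a set of positive measure. Then there would be $\epsilon>0$, $T_0$ and such a set $\Theta$ of positive measure on which the integrand is at most $\gamma_f-\epsilon$ for all $T\ge T_0$. This contradicts (10). ∎

For a random perturbation, condition on $(\theta_j)_{j>k}$ and apply Proposition 8 with $f=(f_1,\dots,f_k)$. The matrix $\Sigma_{af}\mathcal I^+\Sigma_{af}^\top$ is the covariance of the $L^2(P_\theta)$ projection of $a^*$ onto the span of $1,f_1,\dots,f_k$. It tends to $\Sigma$ as $k\to\infty$. So almost every regular random perturbation satisfies
$$\limsup_T\frac1{\log T}\sum_{t\le T/2}E_\theta\ell_t\ge\tfrac12\operatorname{tr}(HM\Sigma M).\tag{11}$$

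### 4.4 Proof of Theorem 3

Both lower bounds are trivial when $M=0$. Part (a) follows from Lemma 6, Proposition 7 and Theorem 2.

For (b), Lemma 6 applies to every $P_\theta$. By Fubini's theorem, for almost every $b$, almost every instance $(P_\theta,b)$ is regular or has $M=0$. At a regular instance $MHM=M$, so the right side of (11) equals $\kappa(P_\theta,b)$. Proposition 7 adds a second $\kappa(P_\theta,b)$. ∎

## 5. Scheduling: proof of Theorem 4

In period $t$, choose $y_i\in\operatorname{conv}K(S_i)$ for $i\le t$ to maximize $\phi(\hat x_t)$, where $\hat x_t=t^{-1}\sum_iy_i$. Take the maximizer of least norm, and draw $X_t\in K(S_t)$ with mean $y_t$. As in (4), $EX_t=E\hat x_t$.

**Part (a).** By Jensen's inequality,
$$T\,\mathrm{Gap}_T\le\sum_{t\le T}\big(\phi^*(P)-E\phi^*(\hat P_t)\big).$$

On a finite state space, the capacity region is $\sum_sP(s)\operatorname{conv}K(s)$. So $\phi^*$ is bounded and concave on the simplex. At almost every $P$ it is twice differentiable, and then $\phi^*(P')$ is at least its tangent at $P$ minus $C|P'-P|^2$. The $t$th summand is therefore $O(1/t)$.

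In general, the $t$th summand equals $E\hat D_t(0)$. The function $b\mapsto\max_{\text{rules}}\phi(EX+b)$ is finite and concave. So for almost every $b$, the problem with utility $\phi(\cdot+b)$ has $D(u)\le C|u|^2$ on $|u|\le2\sqrt m$. Since $Z_t\le2\sqrt m$, Lemma 1 gives $E\hat D_t(0)=O(1/t)$.

**Part (c).** At a regular instance, put
$$\mathcal B(x)=\phi(x^*)+\lambda^*\cdot(x-x^*)-\phi(x).$$
On the unit cube, $\mathcal B$ lies between two positive multiples of $|x-x^*|^2$. Since $g(\lambda^*)=\lambda^*\cdot x^*$, every scheduler satisfies
$$T\,\mathrm{Gap}_T=\sum_{t\le T}E\ell_t+T\,\mathcal B\Big(\frac1T\sum_{t\le T}EX_t\Big).\tag{12}$$
The lower bounds now follow from Proposition 8 and (11). On a finite state space, take $f$ to be the indicators of all states but one. Then $\theta$ smoothly parametrizes the open simplex, and $\gamma_f=\gamma$.

**Part (b).** We use the standard convexity method for M-estimators [24]. Put $\hat\ell_t=\hat g_t(\lambda^*)-\lambda^*\cdot\hat x_t\ge0$. Then
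$$E\ell_t=E\hat\ell_t,\qquad \hat D_t(0)=\hat\ell_t+\mathcal B(\hat x_t).$$
The Hessian of $G$ at $0$ is positive definite, so $D(u)\le C|u|^2$ on bounded sets. By Lemma 1, both $t\hat\ell_t$ and $t|\hat x_t-x^*|^2$ are bounded in $L^2$. In particular, the last term of (12) is $O(1)$. It remains to show that $tE\hat\ell_t\to\gamma$.

Write $X^*(s)=-a^*(s)$, so that $EX^*=x^*$. Define the convex random function
$$\Phi_t(v)=\sum_{i\le t}\Big[h_{S_i}(\lambda^*+v/\sqrt t)-h_{S_i}(\lambda^*)-v\cdot X^*(S_i)/\sqrt t\Big].$$
Its mean tends to $\frac12|v|_H^2$. Its variance tends to $0$ by dominated convergence, because $h_S$ is almost surely differentiable at $\lambda^*$. By convexity, $\Phi_t(v)\to\frac12|v|_H^2$ and $\partial\Phi_t(v)\to Hv$, locally uniformly in probability.

With probability tending to one, $\hat\lambda_t=\nabla\phi(\hat x_t)$ exists. Optimality then gives $\hat x_t\in\partial\hat g_t(\hat\lambda_t)$ and $\hat g_t(\hat\lambda_t)=\hat\lambda_t\cdot\hat x_t$. Put
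$$z_t=\sqrt t(\hat x_t-x^*),\qquad v_t=\sqrt t(\hat\lambda_t-\lambda^*),\qquad \eta_t=t^{-1/2}\sum_{i\le t}(X^*(S_i)-x^*).$$
Then $v_t=-Az_t+o_P(1)$ and $z_t-\eta_t\in\partial\Phi_t(v_t)$. So $z_t-\eta_t=Hv_t+o_P(1)$, which gives $v_t=-M\eta_t+o_P(1)$. Finally,
$$t\hat\ell_t=v_t\cdot(z_t-\eta_t)-\Phi_t(v_t)=\tfrac12|M\eta_t|_H^2+o_P(1).$$
The vector $\eta_t$ has mean zero and covariance $\Sigma$. Uniform integrability gives $tE\hat\ell_t\to\frac12\operatorname{tr}(HM\Sigma M)=\gamma$. ∎
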